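# Wave selection and unbinding of defects in vectorial waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Topological defects of the two-dimensional Vector Complex Ginzburg-Landau Equation are studied analytically away from the potential limit. Defects with any pair of charges are proved to exist at small twist $q$, for every nonzero coupling $|\gamma|<1$, and the wavenumbers they select are obtained with their prefactors. The uncharged component of a scalar defect, originally reported to have zero wavenumber, is shown to have a nonzero one whenever $q\ne0$ and $\gamma\neq0$. At small twist it is a target wave, with a wavenumber of order $|q|^{-1}e^{-1/(Mq^2)}$. In the same regime, argument and director defects are proved to have an unstable core mode for $0<\gamma<1$.

&nbsp;

Extended oscillatory media are often organized by a few singular points. A phase defect emits a wave, and the frequency of that wave decides how much of the medium the defect controls [1]. Finding which defects exist, which waves they select and whether their cores hold together is therefore the first step towards understanding the patterns they form.

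In a laser whose polarization is free there are two phases, and a defect may carry a charge in either or both of them [2–4]. The simulations of Hernández-García, Hoyuelos, Colet and San Miguel [5] showed that defects charged in both phases dominate glassy states. These states melt when the charges unbind, leaving a gas of singly charged defects. In the latter, the wavenumber of the charged component was reported to decrease with the coupling, and that of the uncharged one to vanish. A later numerical study noticed a weak target pattern in the uncharged phase [6], without determining its wavenumber.

Rigorous results on these objects concern two limits. For a single field, spirals exist at small twist [7], and Hagan's formula for their wavenumber [8] was proved by Aguareles, Baldomá and Seara [9]. For two fields with real coefficients, where no waves are emitted, the symmetric vortices are known [10], as is their energetic instability to splitting [4,11]. With both coupling and twist, the available results are numerical or rest on formal expansions in the coupling [5,6,12]. Here we treat this case with complete proofs and without assuming that the coupling is small. We construct all the defects in the classification of [5], find a new selection law for the uncharged component, and establish the core instability near the potential limit.

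The Vector Complex Ginzburg-Landau Equation (VCGLE) for the two circular components is

$$\partial_tA_j=A_j+(1+i\alpha)\nabla^2A_j-(1+i\beta)N_j(A)A_j ,\qquad j=\pm, \tag{1}$$

where $N_j(A)=\sum_lG_{jl}|A_l|^2$, $G_{\pm\pm}=1$ and $G_{\pm\mp}=\gamma$. We take $1+\alpha\beta>0$ and $|\gamma|<1$, and define

$$q=\frac{\beta-\alpha}{1+\alpha\beta},\qquad b=\frac{1+\alpha\beta}{1+\alpha^2}=\frac1{1-\alpha q}.$$

The twist $q$ vanishes in the potential limit $\alpha=\beta$. We look for states $A_j=e^{-i\omega_jt}U_j(\sqrt b\,\mathbf x)$, with one frequency for each component. If $q\neq0$, any frequency can be written as $\omega_j=\beta+(\alpha-\beta)b\kappa_j$ with $\kappa_j$ real, and Eq. (1) becomes

$$\nabla^2U_j+\kappa_jU_j+(1+iq)\,[1-b\kappa_j-N_j(U)]\,U_j=0 . \tag{2}$$

If $U_j$ approaches a plane wave of wavenumber $k_j$, then $\kappa_j=k_j^2$. In the units of Eq. (1) this wavenumber is $\sqrt b\,k_j$.

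Let $n_\pm$ be the winding numbers of the two components. Following [5], a defect is *scalar* if one of them is zero, of *argument* type if $n_+=n_-\neq0$, and of *director* type if $n_+=-n_-\neq0$. Our starting point is the following result of Alama and Gao [10] for $q=0$. For each pair $(n_+,n_-)$ there is a unique pair of profiles $F_j(r)$, positive for $r>0$ and tending to $F_\infty=(1+\gamma)^{-1/2}$, such that $F_je^{in_j\theta}$ is smooth and

$$\nabla^2F_j-\frac{n_j^2}{r^2}F_j+[1-N_j(F)]F_j=0 . \tag{3}$$

Near the origin $F_j$ is asymptotic to a positive multiple of $r^{|n_j|}$. At infinity

$$1-N_j(F)=\frac{n_j^2}{r^2}+O(r^{-4}),\qquad F_j=F_\infty+O(r^{-2}),\qquad F_j'=O(r^{-3}). \tag{4}$$

To a charged component and to an uncharged one we attach, respectively, the constants

$$c_j=\lim_{r\to\infty}\Big[\frac1{n_j^2F_\infty^2}\int_0^r\Big(F_j'^2+\frac{n_j^2F_j^2}{\xi^2}\Big)\xi\,d\xi-\ln r\Big],\qquad M=\frac1{F_\infty^2}\int_0^\infty F_j'^2\,\xi\,d\xi . \tag{5}$$

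For a scalar defect with $\gamma\ne0$ we have $M>0$. Indeed, by Eq. (3), a constant uncharged profile would force the charged one to be constant too.

Our results are the following.

**(A)** *Let $q\ne0$, of any size. In a bounded solution of Eq. (2) on the plane, symmetric or not, every nonconstant component has $\kappa_j>0$. If $\gamma\neq0$, both components of a scalar defect have $\kappa_j>0$, so neither can have zero asymptotic wavenumber.*

**(B)** *Fix $\alpha$, $|\gamma|<1$ and $(n_+,n_-)\ne(0,0)$, with $\gamma\ne0$ if one charge is zero. For all sufficiently small $|q|>0$, Eq. (2) has a smooth solution*

$$U_j=f_j(r)\exp\Big[in_j\theta-i\,\mathrm{sgn}(q)\int_0^rp_j\,d\xi\Big],\qquad \kappa_j=k_j^2, \tag{6}$$

*where $f_j/F_j=1+O(q^2)$ uniformly, $f_j$ has a positive limit, and $p_j\to k_j>0$ as $r\to\infty$. The selected wavenumbers are*

$$k_j=\frac2{|q|}\exp\Big(-\frac{\pi}{2|n_jq|}+c_j-\gamma_E\Big)\Big[1+O\big(q^2\big|\ln|q|\big|^3\big)\Big]\qquad(n_j\ne0), \tag{7}$$

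$$k_j=\frac2{|q|}\exp\Big(-\frac1{Mq^2}+\frac{M_1}{M^2}-\gamma_E\Big)\big[1+O(q)\big]\qquad(n_j=0). \tag{8}$$

*Here $\gamma_E$ is Euler's constant and $M_1$ is given in Eq. (15). If $|n_+|=|n_-|$, the solution can be taken symmetric: $f_+=f_-$ and $p_+=p_-$. For a scalar defect with $0<\gamma<1$, the constant of the charged component satisfies $c(\gamma)<c(0)$ and $e^{c(\gamma)}\le C\sqrt{1-\gamma}$.*

**(C)** *Fix $\alpha$, $0<\gamma<1$ and $n_+=\pm n_-\ne0$. For all sufficiently small $|q|$, the symmetric defect in (B) is linearly unstable. The linearization has an eigenvalue whose real part stays above a positive constant as $q\to0$. Its eigenfunction is square integrable, dipolar, and odd under exchange of the components, as is a relative displacement of the two cores.*

At $\gamma=0$, Eq. (7) reduces to the law of [8,9], for which [9] gives a relative error $O(1/|\ln|q||)$. The arXiv version of [9] prints the core constant with the opposite sign. The sign derived here is the one required by scaling, since dilating the core lowers both $c$ and $k$. Equation (8) resembles the law for a weak pacemaker, which is that of a weakly bound state in two dimensions [13,14]. In the present case no inhomogeneity is imposed: the pacemaker is the core of the other component.

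We first prove (A). Multiply Eq. (2) by $\bar U_j/(1+iq)$ and take the imaginary part. The nonlinear term drops out, and with it the other component:

$$\nabla\cdot\mathrm{Im}\big[(1-iq)\bar U_j\nabla U_j\big]=-q\big(|\nabla U_j|^2-\kappa_j|U_j|^2\big). \tag{9}$$

Suppose $\kappa_j\le0$. We use the classical cutoff argument for Liouville theorems in the plane. Let $\chi$ equal $1$ for $r<\rho$ and $0$ for $r>2\rho$, with $|\nabla\chi|\le2/\rho$, so that $\int|\nabla\chi|^2$ is bounded independently of $\rho$. Testing Eq. (9) with $\chi^2$ gives

$$|q|\int\chi^2|\nabla U_j|^2\le C\,\|U_j\|_\infty\Big(\int_{r>\rho}\chi^2|\nabla U_j|^2\Big)^{1/2}.$$

Hence $\nabla U_j\in L^2$. The right-hand side then tends to zero as $\rho\to\infty$, so $U_j$ is constant.

Now let $U_+$ have a zero without vanishing identically, and let $U_-$ be a nonzero constant. Equation (2) for $U_-$ makes $N_-$ constant. For $\gamma\ne0$ this makes $|U_+|$ constant, a contradiction. Thus both components of a scalar defect are nonconstant, and (A) follows.

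We turn to (B). Complex conjugation of Eq. (2) reverses $q$ and the charges, so we may take $q>0$. Constants $C$ below do not depend on $q$. Substituting Eq. (6) into Eq. (2) gives

$$\nabla^2f_j-\frac{n_j^2}{r^2}f_j+[1-\sigma_j-N_j(f)]f_j=0, \tag{10}$$

$$(rf_j^2p_j)'=q\,rf_j^2\,(W_j+p_j^2-k_j^2),\qquad p_j(0)=0,\quad p_j(\infty)=k_j, \tag{11}$$

where

$$\sigma_j=p_j^2+(b-1)k_j^2,\qquad W_j=\frac{n_j^2}{r^2}-\frac{\nabla^2f_j}{f_j}=1-\sigma_j-N_j(f).$$

In this form, the phase equation of each component involves only its own amplitude. We shall prescribe $\sigma$, solve Eq. (10) for $f$, solve Eq. (11) for $(p,k)$, and recompute $\sigma$. A fixed point of this map is a defect.

To solve for the amplitudes, write $f_j=F_j(1+\epsilon_j)$. Equation (10) becomes

$$(\mathcal A\epsilon)_j\equiv-\frac{(rF_j^2\epsilon_j')'}{rF_j^2}+2\sum_lG_{jl}F_l^2\epsilon_l=-\sigma_j(1+\epsilon_j)-\sum_lG_{jl}F_l^2\big(\epsilon_l^2+2\epsilon_j\epsilon_l+\epsilon_j\epsilon_l^2\big), \tag{12}$$

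with $\epsilon'(0)=0$. Let $\varpi$ be any positive weight with $|\varpi'|\le\frac32\varpi/(1+r)$, bounded above. We claim that for continuous $g$ with $|g|\le\varpi$, the equation $\mathcal A\epsilon=g$ has a unique bounded solution, and that

$$|\epsilon|+|\epsilon'|\le C\varpi, \tag{13}$$

with $C$ independent of the weight.

With the measures $rF_j^2dr$, the quadratic form of $\mathcal A$ is at least $\sum_j\int rF_j^2\,[\epsilon_j'^2+2(1-|\gamma|)F_j^2\epsilon_j^2]\,dr$. By the Poincaré inequality on $r<2$, this dominates a multiple of $\sum_j\int rF_j^2(\epsilon_j'^2+\epsilon_j^2)\,dr$. The Lax–Milgram lemma therefore solves the equation when $g$ has compact support. Test it with $\zeta^2\epsilon$, where $\zeta=e^{-m|r-r_0|}$ and $m$ is small and fixed. Coercivity absorbs the term in $\zeta'^2$ and leaves

$$\sum_j\int rF_j^2\zeta^2(\epsilon_j'^2+\epsilon_j^2)\,dr\le C\int r\zeta^2|g|^2dr\le C(1+r_0)\,\varpi(r_0)^2 .$$

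For $r_0\ge2$, the Sobolev inequality on $[r_0-1,r_0+1]$ and the equation give Eq. (13). For $r\le2$ use

$$\epsilon_j'=\frac1{rF_j^2}\int_0^rF_j^2\Big(2\sum_lG_{jl}F_l^2\epsilon_l-g_j\Big)\xi\,d\xi .$$

Since $F_j(\xi)\le CF_j(r)$ for $\xi\le r$, the Cauchy–Schwarz inequality bounds $\epsilon'$, and hence $\epsilon$. General $g$ follow by truncation. The same weighted estimate gives uniqueness.

We can now define the remaining constant. Put

$$P_j=\frac1{rF_j^2}\int_0^r[1-N_j(F)]F_j^2\,\xi\,d\xi,\qquad E=-\mathcal A^{-1}(P_+^2,P_-^2). \tag{14}$$

With $\ell=\ln(2+r)$, Eq. (4) gives $|P_j|\le C\ell/(1+r)$. Hence $|E|+|E'|\le C(1+r)^{-3/2}$. For an uncharged component, Eqs. (3) and (4) give $P_j=M/r+O(r^{-3})$, so the following limit exists:

$$M_1=\lim_{r\to\infty}\Big\{\frac1{F_\infty^2}\int_0^r\big[2F_j'(F_jE_j)'+F_j^2P_j^2\big]\xi\,d\xi-M^2\ln r\Big\}. \tag{15}$$

For continuous functions $g$ with a limit $g^\infty$ at infinity, we use the norm

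$$\|g\|=|g^\infty|+\sup\frac{|g-g^\infty|}{w},\qquad w=(1+r)^{-3/2}+\frac{q^6}{1+r}.$$

It satisfies $\|gh\|\le C\|g\|\|h\|$, and $\|F_j^2\|\le C$. Subtracting the constant vector $(2F_\infty^2G)^{-1}g^\infty$ from $\epsilon=\mathcal A^{-1}g$ and applying Eq. (13), we find $\|\epsilon\|+\sup|\epsilon'|/w\le C\|g\|$. The fixed point will be sought in

$$\mathcal K=\{\sigma:\ \|\sigma_j-q^2P_j^2\|\le q^3,\ j=\pm\}.$$

For $\sigma\in\mathcal K$, the contraction principle gives a unique small solution of Eq. (12), and

$$\|\epsilon-q^2E\|+\sup\frac{|\epsilon'-q^2E'|}{w}\le Cq^3 . \tag{16}$$

By Eq. (13) with $\varpi=1$, this solution depends continuously on $\sigma$ in the supremum norm.

Next we solve the phase equation for this $f$. We drop the index $j$, and write $n=|n_j|$ and $\nu=nq$. The matching to a Bessel function below is Hagan's idea [8]; we control it by a comparison argument. Take trial wavenumbers

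$$k=\frac2q\,e^{-\Lambda-\gamma_E+h},\qquad|h-h_0|\le1, \tag{17}$$

where $(\Lambda,h_0)=(\pi/(2\nu),\,c)$ if $n\neq0$, and $(\Lambda,h_0)=(1/(Mq^2),\,M_1/M^2)$ if $n=0$. These $k$ are smaller than any power of $q$. The matching radius will be $R=q^{-12}$, and the matched quantity will be

$$Y=qr\,(p+qf'/f).$$

In the inner region $r\le R$, Eq. (11) is a Volterra equation with a bounded kernel,

$$p=\frac q{rf^2}\int_0^rf^2(W+p^2-k^2)\,\xi\,d\xi .$$

Integrating the term in $W$ by parts gives the equivalent form

$$Y=\frac{q^2}{f^2}\int_0^r\Big[f'^2+\frac{n^2f^2}{\xi^2}+f^2(p^2-k^2)\Big]\xi\,d\xi . \tag{18}$$

The contribution of $W$ to $p$ is $qP+O(q^3\ell/(1+r))$. For $r\le1$ this follows from $W=1-N(F)+O(q^2)$. For $1\le r\le R$ it follows from the integrated form, using $|f'-F'|\le Cq^2w$, $rw\le2$ and $\int_0^Rw^2\xi\,d\xi\le C$.

As long as $|p-qP|\le q\ell/(1+r)$, the terms $p^2-k^2$ contribute $O(q^3\ell^3/(1+r))$. Since $q^2\ell(R)^2\to0$, this bound cannot fail before $R$. The solution therefore exists on $[0,R]$, is continuous in $h$, and satisfies

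$$p=qP+O\big(q^3\ell^3/(1+r)\big). \tag{19}$$

By Eq. (16), $f(R)^2=F_\infty^2[1+O(q^3)]$ and $f'=F'+q^2(FE)'+O(q^3w)$. Inserting these and Eq. (19) into Eq. (18), we obtain

$$Y_{\rm in}(R)=\begin{cases}\nu^2(\ln R+c)+O(q^4|\ln q|^3),&n\ne0,\\[2pt] q^2M+q^4(M_1+M^2\ln R)+O(q^5),&n=0.\end{cases} \tag{20}$$

In the outer region $r\ge R$, put $z=qkr$ and $B=(1+q^2)rf'/f$. Equation (11) is exactly equivalent to

$$rY'=Y^2+\nu^2-z^2-2BY+\frac{q^2B^2}{1+q^2}. \tag{21}$$

Equations (4) and (16) give $|B|\le Cq^8$ there, so that $|B|\le\eta\equiv q^7$. For $B=0$, Eq. (21) is solved by $Z(z)=-zK_{i\nu}'(z)/K_{i\nu}(z)$, where $K_{i\nu}$ is the modified Bessel function. As $z\to\infty$, $Z=z+\frac12+O(1/z)$.

For $\nu>0$ and small $z$, the Bessel series shows that $K_{i\nu}$ is a positive multiple of $\sin\vartheta+O(z^2)$, where

$$\vartheta=\nu\ln(2/z)+\arg\Gamma(1+i\nu)=\nu[\ln(2/z)-\gamma_E]+O(\nu^3).$$

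For $\nu=0$ one has $K_0=\ln(2/z)-\gamma_E+O(z^2\ln z)$. Both expansions may be differentiated. At $z_0=qkR$, Eq. (17) then gives

$$\begin{aligned}Z(z_0)&=\nu^2(\ln R+h)+O(q^4|\ln q|^3),&&n\ne0,\\ 1/Z(z_0)&=1/(Mq^2)-h-\ln R+o(q),&&n=0.\end{aligned} \tag{22}$$

The function $K_{i\nu}$ has no zero in $z\ge z_0$. For $z_0\le z\le\nu$ this is because $\nu\le\vartheta\le\pi/2$. For $z\geq\nu$ it follows from $z(zK')'=(z^2-\nu^2)K$ and the decay at infinity.

Two further properties of $Z$ on $z\geq z_0$ are needed. First, $D=zZ'$ obeys $zD'=2ZD-2z^2$. If $D\le0$ somewhere, it stays negative afterwards, contradicting $Z\to\infty$. Thus $Z$ increases. Second, $S=Z-z-\frac12$ obeys $zS'=(Z+z+\frac12)S+\frac14+\nu^2$. If $S\ge0$ somewhere, it increases afterwards, contradicting $S\to0$. Since $D=Z^2+\nu^2-z^2$, we conclude that

$$Z\ge Z(z_0)\ge q^2/C,\qquad-\nu^2<Z^2-z^2<z+\tfrac14 . \tag{23}$$

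Now consider the strip $|Y-Z|\le2\eta$. On its upper edge, Eq. (21) gives $r(Y-Z)'\ge2\eta Z>0$. On its lower edge it gives $r(Y-Z)'\le-2\eta Z+\eta^2<0$. The strip is therefore invariant as $r$ decreases. Starting at $Y=Z$ from larger and larger radii and taking a limit, we obtain a solution $Y_{\rm out}$ that lies in the strip for all $r\ge R$.

The difference of two such solutions obeys $r(Y-\tilde Y)'=(Y+\tilde Y-2B)(Y-\tilde Y)$, and is unbounded unless it vanishes. So $Y_{\rm out}$ is unique, and hence continuous in $h$.

Comparing Eqs. (20) and (22) at $r=R$, we find

$$Y_{\rm in}-Y_{\rm out}=\nu^2(h_0-h)+O(q^4|\ln q|^3)\quad(n\ne0),\qquad \frac1{Y_{\rm in}}-\frac1{Y_{\rm out}}=h-h_0+O(q)\quad(n=0).$$

In either case the mismatch changes sign on the interval (17). It vanishes at $h=h_0+O(q^2|\ln q|^3)$ or at $h=h_0+O(q)$, respectively, which gives Eqs. (7) and (8). For $r\ge R$ we have $qrp=Z+O(\eta)>0$, so Eq. (23) yields

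$$|p^2-k^2|\le C\Big(\frac1{q^2r^2}+\frac k{qr}\Big)\le Cq^4w . \tag{24}$$

In particular $p\to k$, and Eq. (11) is solved. The estimates and the equation also show that $|p|+|p|/r+|p'|\le Cq$ for all $r$.

For the given $f$, this is the only solution of Eq. (11) with $k>0$. If $(\tilde p,\tilde k)$ is another, put $T=\exp[-q\int_0^r(p+\tilde p)\,d\xi]$. Then

$$[rf^2T(p-\tilde p)]'=q(\tilde k^2-k^2)\,rf^2T .$$

The bracket vanishes at $0$ and at $\infty$. Hence $k=\tilde k$, and then $p=\tilde p$.

It remains to close the iteration. The recomputed function is $\hat\sigma=p^2+(b-1)k^2$, with limit $bk^2$. For $r\le R$, Eq. (19) gives $|p^2-q^2P^2|\le Cq^4w$, and also $k^2\le q^4w$. For $r\ge R$ we have Eq. (24), and also $q^2P^2\le Cq^4w$. Thus $\|\hat\sigma-q^2P^2\|\le Cq^4$, and $\sigma\mapsto\hat\sigma$ maps $\mathcal K$ into itself for small $q$.

The set $\mathcal K$ is closed and convex in $C([0,\infty])^2$ with the supremum norm. Its image is relatively compact, because $p'$ is bounded and Eq. (24) is uniform. The map is also continuous. If a sequence of functions $\sigma$ converges uniformly, so do $f/F$ and $W$. Every subsequential limit of $(p,k)$ then solves the limiting Eq. (11) with $k>0$, and is identified by uniqueness.

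Schauder's theorem now gives a fixed point. The corresponding $U_j$ are Lipschitz at the origin and solve Eq. (2) elsewhere, so they are smooth solutions on the whole plane. If $|n_+|=|n_-|$, then $F_+=F_-$, and the argument can be carried out in the invariant subset $\sigma_+=\sigma_-$.

To complete (B), we examine how a scalar defect of charges $(n,0)$ depends on the coupling. Let $\varphi_j=F_j/F_\infty$ and $\tau=(1-\gamma)/(1+\gamma)$. Equation (3) is the Euler–Lagrange equation of

$$\mathcal E_\tau(\psi)=\lim_{r\to\infty}\Big\{\int_0^r\Big[\psi_+'^2+\psi_-'^2+\frac{n^2\psi_+^2}{\xi^2}+V_\tau\Big]\xi\,d\xi-n^2\ln r\Big\},$$

$$V_\tau=\tfrac14(\psi_+^2+\psi_-^2-2)^2+\tfrac\tau4(\psi_+^2-\psi_-^2)^2 .$$

Multiplying the equations by $r^2\varphi_j'$ and integrating gives $\int_0^\infty V_\tau(\varphi)\,r\,dr=n^2/2$. Hence $\mathcal E_\tau(\varphi)=n^2c+M+n^2/2$.

Let $\psi$ be another profile with $\psi_j/\varphi_j$ Lipschitz, $\psi_j=1+O(r^{-2})$ and $\psi_j'=O(r^{-3})$. The potential $V_\tau$ is convex in $(\psi_+^2,\psi_-^2)$. As in the Brezis–Oswald argument [15], an integration by parts then gives

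$$\mathcal E_\tau(\psi)-\mathcal E_\tau(\varphi)\ge\sum_j\int_0^\infty\varphi_j^2\,[(\psi_j/\varphi_j)']^2\,r\,dr\ge0 .$$

So $\varphi$ is a minimizer. Since $V_\tau$ increases with $\tau$ and $\varphi_+\not\equiv\varphi_-$, the quantity $n^2c+M$ decreases strictly with $\gamma$. As $M=0$ at $\gamma=0$, we get $c(\gamma)<c(0)$ for $\gamma>0$.

For the other bound, take $\psi=\sqrt2\,(\sin\Theta(\sqrt\tau r),\cos\Theta(\sqrt\tau r))$. Here $\Theta$ is a fixed smooth function with $\Theta(s)=s^{|n|}$ near $0$ and $\Theta=\pi/4$ for $s\ge1$. By scaling, $\mathcal E_\tau(\psi)=n^2\ln\sqrt\tau+\text{const}$, and so $e^c\le C\sqrt{1-\gamma}$. This proves (B).

Thus, at small twist and $\gamma>0$, a scalar defect emits a longer spiral wave than a vectorial defect of the same charge, whose constant is $c(0)$. The limiting ratio of the two wavelengths diverges as $\gamma\to1$. This is the effect invoked in [5] to explain the mobility of defects in the gas.

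We finally prove the core instability (C). Now $F_+=F_-=F$ and $|n_\pm|=n$. Write a perturbation of $U_j$ as $v_j\exp(-i\int_0^rp\,d\xi)$, and put $a_j=e^{-in_j\theta}v_j$. We work in the real Hilbert space of square-integrable $v$ that satisfy two conditions:

(i) each $a_j$ is a combination of $\cos\theta$ and $\sin\theta$, with complex coefficients depending on $r$;

(ii) $a_-(r,\theta)=-a_+(r,\pm\theta)$ when $n_-=\pm n_+$.

This space is invariant under the linearization $\mathcal L_q$ of Eq. (1). The bounds on $f-F$, $p$, $p/r$ and $p'$ show that $\mathcal L_q-\mathcal L_0=O(q)$ as a map from $H^1$ to $L^2$. Here $\mathcal L_0=-JH$, where $J$ is multiplication by $1+i\alpha$, and $H$ is the self-adjoint operator with quadratic form

$$Q(v)=\int\Big\{\sum_j\big(|\nabla v_j|^2-[1-N_j(F)]|v_j|^2\big)+2F^2\sum_{j,l}G_{jl}\,\mathrm{Re}\,a_j\,\mathrm{Re}\,a_l\Big\}.$$

The form $Q$ takes negative values, for the reason known from the real case [4,11]. The translation mode $\Phi_j=\partial_x(Fe^{in_j\theta})$ solves the linearized equation and is $O(1/r)$. With the cutoff $\chi$ used above, $Q(\chi\Phi)=\int|\nabla\chi|^2|\Phi|^2\to0$ as $\rho\to\infty$. Reversing the sign of one component gives an element of our space, and

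$$Q(\chi\Phi_+,-\chi\Phi_-)\to-8\gamma\int F^2(\partial_xF)^2<0 .$$

The negative spectral subspace of $H$ is finite dimensional. To see this, average over $\theta$. By (i), $|\partial_\theta a_j|^2$ and $|a_j|^2$ have equal averages, and the cross term satisfies

$$|4n\,\mathrm{Re}\,a_j\;\partial_\theta\mathrm{Im}\,a_j|\le\tfrac12|\partial_\theta a_j|^2+8n^2(\mathrm{Re}\,a_j)^2 .$$

By Eq. (4), the averaged integrand of $Q$ is therefore at least

$$\sum_j\Big[\Big(\frac1{2r^2}-\frac C{r^4}\Big)|a_j|^2+\Big(2(1-\gamma)F^2-\frac{8n^2}{r^2}\Big)(\mathrm{Re}\,a_j)^2\Big],$$

which is nonnegative outside some disk. Inside the disk, $Q$ is bounded below by the form of a shifted Neumann Laplacian, which has finitely many negative eigenvalues.

Let $\delta>0$ be the smallest modulus of a negative eigenvalue of $H$. Since $\langle Jv,v\rangle=\|v\|_2^2$, solutions of $\partial_tv=-JHv$ obey

$$\frac{dQ}{dt}=-2\|Hv\|_2^2\le2\delta Q .$$

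Moreover $Q\ge-C\|v\|_2^2$, so initial data with $Q<0$ grow at least like $e^{\delta t}$. The operator $\mathcal L_0$ generates an analytic semigroup, and must therefore have spectrum in $\mathrm{Re}\,\lambda\ge\delta$.

This spectrum is discrete. Indeed, $H$ differs from its positive part $H_+$ by an operator of finite rank. On the complexified space, let $\mathrm{Re}\,\lambda>0$ and $(\lambda+JH_+)v=g$. Pairing with $H_+v$ gives $\|H_+v\|_2\le\|g\|_2$, and then $|\lambda|\,\|v\|_2\le C\|g\|_2$. By continuation from $\alpha=0$, the operator $\lambda+JH_+$ is invertible.

The analytic Fredholm theorem then shows that the spectrum of $\mathcal L_0$ in $\mathrm{Re}\,\lambda>0$ consists of isolated eigenvalues of finite multiplicity. Such eigenvalues persist under small relatively bounded perturbations [16]. Hence $\mathcal L_q$ has an eigenvalue with $\mathrm{Re}\,\lambda>\delta/2$ for small $|q|$, which proves (C).

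In summary, scalar, argument and director defects exist as exact solutions of the nonpotential VCGLE near the line $\alpha=\beta$. A scalar defect there is a source of two waves with different frequencies: a spiral in the charged component and a much longer target wave in the uncharged one. The smallness of the wavenumber (8) suggests why it appeared to vanish in [5], but (A) shows that it is never zero when $\gamma\ne0$ and $\alpha\ne\beta$. In the same region and for $0<\gamma<1$, the vectorial defects that organize the glassy states have an unstable core. Only (A) holds at arbitrary twist. The admissible range of $q$ in (B) and (C) depends on $\gamma$, and we do not claim that it includes the values simulated in [5]. The stability of scalar defects, and the binding of vectorial ones predicted for $|q|\gtrsim0.52$ at weak coupling [6,12], are not settled here.

&nbsp;

[1] I. S. Aranson and L. Kramer, Rev. Mod. Phys. **74**, 99 (2002).

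[2] M. San Miguel, Phys. Rev. Lett. **75**, 425 (1995).

[3] L. Gil, Phys. Rev. Lett. **70**, 162 (1993).

[4] L. M. Pismen, Phys. Rev. Lett. **72**, 2557 (1994); Physica D **73**, 244 (1994).

[5] E. Hernández-García, M. Hoyuelos, P. Colet and M. San Miguel, arXiv:patt-sol/9907004; Phys. Rev. Lett. **85**, 744 (2000).

[6] M. Hoyuelos, E. Hernández-García, P. Colet and M. San Miguel, Physica D **174**, 176 (2003); arXiv:nlin/0110017.

[7] N. Kopell and L. N. Howard, Adv. Appl. Math. **2**, 417 (1981).

[8] P. S. Hagan, SIAM J. Appl. Math. **42**, 762 (1982).

[9] M. Aguareles, I. Baldomá and T. M-Seara, arXiv:2306.02191.

[10] S. Alama and Q. Gao, J. Differential Equations **255**, 3564 (2013); arXiv:1211.5652. We use their existence and uniqueness theorem and their Theorem 3.2, with $A_\pm=1$, $B=\gamma$ and $t_\pm=F_\infty$ in their notation.

[11] S. Alama, L. Bronsard and P. Mironescu, arXiv:1211.5657; S. Alama and Q. Gao, arXiv:1308.1064.

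[12] I. S. Aranson and L. M. Pismen, Phys. Rev. Lett. **84**, 634 (2000); arXiv:cond-mat/9909108.

[13] B. Simon, Ann. Phys. (N.Y.) **97**, 279 (1976).

[14] R. Kollár and A. Scheel, SIAM J. Appl. Dyn. Syst. **6**, 236 (2007); G. Jaramillo and S. Venkataramani, arXiv:1706.00524; G. Jaramillo, arXiv:2207.01804.

[15] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

[16] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1966), Chap. IV, Sec. 3.
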